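# The four-wave mixing model with a generic response: all meromorphic travelling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable nonstationary cases of the degenerate four-wave mixing model all require a purely nonlocal response, $\Re\gamma=0$. We treat the case $\Re\gamma\neq0$, left open by Conte and Bugaychuk. For every relaxation time, frequency, nonzero velocity and positive value of the first integral, we find all travelling waves with meromorphic intensities. Besides plane waves there are exactly three families: a chirped front and, for real $\gamma$ only, an elliptic wave and an entire one. In the transmission geometry the first two are unphysical and the third is unbounded. The moving pulses, fronts and sources suggested by the Ginzburg–Landau analogy therefore do not exist in this class, although bounded moving waves do exist in every damped medium. Outside a countable set of phases of $\gamma$, the conclusion extends to multivalued waves obeying a first order algebraic equation. In the reflection geometry the front is a bounded physical solution. We also give an obstruction to pulses with arbitrary time dependence.

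*Keywords*: four-wave mixing, exact solutions, meromorphic solutions, Nevanlinna theory, fronts.

## 1. Introduction

Four waves of equal frequency crossing a slow nonlinear medium write an index grating, on which they in turn diffract. In the transmission geometry, the amplitudes $A_j(z,t)$ and the grating $\mathcal E(z,t)$ obey [1]

$$
\begin{gathered}
\partial_zA_1=-i\mathcal EA_2,\quad \partial_z\bar A_2=i\mathcal E\bar A_1,\quad \partial_z\bar A_3=-i\mathcal E\bar A_4,\quad \partial_zA_4=i\mathcal EA_3,\\
\partial_t\mathcal E=\gamma I_{\rm m}-\mathcal E/\tau,\qquad I_{\rm m}=A_1\bar A_2+\bar A_3A_4 .
\end{gathered}\tag{1}
$$

The relaxation time $\tau$ is real, with $1/\tau=0$ allowed. The response $\gamma$ is complex, and $\Re\gamma$ is its local part.

The exact results known to us are the following.

- When the intensities are stationary, the grating has a sech profile for general $\gamma$ [1], possibly with a time-dependent phase [3].
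- When $\Re\gamma=0$, the undamped model is the Maxwell–Bloch system, and the damped one has a similarity reduction solved by elliptic functions [1].
- When $\Re\gamma\ne0$, there are two families of movable singularities with noninteger Fuchs indices [1,2], as in the cubic complex Ginzburg–Landau equation (CGL3).

The last fact led the authors of [2] to expect physically relevant analytic solutions. The search for analogues of the pulse, front and source of CGL3 was left open in [1]. The later papers [3,4] relate the model to Ginzburg–Landau equations by multiscale expansions, and we know of no exact moving solitary wave for $\Re\gamma\neq0$.

In this case the amplitudes are branched at a movable singularity, so singlevaluedness can only be asked of the intensities. This is the class in which the travelling waves of CGL3 have been classified [6,7].

Here we classify the travelling waves of (1) in that class (Theorem 1) and decide which are physical (Theorems 2 and 3). Theorem 4 concerns solutions that are not travelling waves. We use Eremenko's combination of Nevanlinna theory with the finiteness of the set of Laurent series [5], and residue conditions in the manner of Hone [8]. The additional ingredient is a sign argument along the horizontal lines through the poles, which reduces the problem to a few short cases.

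## 2. The intrinsic system and its travelling waves

The intrinsic system of [1] is the case $\eta=+1$ of

$$
\begin{gathered}
\partial_zI_{\rm m}=-i\mathcal EI_{\rm d},\quad
\partial_zI_{\rm d}=2i\eta(\mathcal E\bar I_{\rm m}-\bar{\mathcal E}I_{\rm m}),\quad
\partial_t\mathcal E=\gamma I_{\rm m}-\mathcal E/\tau,\\
I_{\rm d}^2+4\eta|I_{\rm m}|^2=K(t),
\end{gathered}\tag{2}
$$

with $I_{\rm d}=|A_2|^2+|A_4|^2-|A_1|^2-|A_3|^2$. For a reflection grating (cf. [4]) the equations for $\bar A_2$ and $A_4$ change sign. If the grating equation is kept, one gets (2) with $\eta=-1$ and $I_{\rm d}=\sum|A_j|^2$.

**Throughout, $\Re\gamma\ne0$ and $K>0$.** For $\eta=+1$ the second condition only discards $I_{\rm m}=I_{\rm d}=0$.

A travelling wave is a solution

$$
\mathcal E=e^{-i\omega t}u(\zeta),\quad I_{\rm m}=e^{-i\omega t}m(\zeta),\quad I_{\rm d}=d(\zeta),\quad \zeta=z-ct, \tag{3}
$$

with $\omega$ and $c\neq0$ real. (For $c=0$ the intensities are stationary.) Put $\gamma_0=|\gamma|\operatorname{sign}\Re\gamma$ and

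$$
\begin{gathered}
\varepsilon=e^{i\theta}=\frac{i\gamma}{\gamma_0}\quad(0<\theta<\pi),\qquad s=3\cot\theta=-3\frac{\Im\gamma}{\Re\gamma},\\
\beta=\beta_r+i\beta_i=\frac{1/\tau-i\omega}{c},\qquad p=-\frac{\gamma m}{c},\qquad D=\frac{\gamma_0d}{c},\qquad R=\frac{|\gamma|\sqrt K}{|c|}.
\end{gathered}\tag{4}
$$

Then (2) becomes

$$
u'=\beta u+p,\quad p'=\varepsilon Du,\quad D'=-4\eta\,\Re(\bar\varepsilon\bar up),\quad D^2+4\eta|p|^2=R^2. \tag{5}
$$

We remove the constant phase by setting $M=\eta|u|^2$, $H+iG=\eta\bar\varepsilon\bar up$ and $P=(R^2-D^2)/4$. For both values of $\eta$, the vector $U=(D,M,H,G)$ obeys

$$
\begin{aligned}
D'&=-4H, &&\text{(6a)}\\
M'&=2\beta_rM+2H\cos\theta-2G\sin\theta, &&\text{(6b)}\\
H'&=\beta_rH+\beta_iG+P\cos\theta+DM, &&\text{(6c)}\\
G'&=\beta_rG-\beta_iH-P\sin\theta, &&\text{(6d)}\\
H^2+G^2&=MP. &&\text{(6e)}
\end{aligned}
$$

We call the wave *meromorphic* if $M$ and $D$ extend meromorphically to $\mathbb C$. By (6a,b), $H$ and $G$ then do so too. Constant $U$ corresponds to a plane wave, a term which includes the zero grating.

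At a complex equilibrium of (6),

$$
\begin{gathered}
H=0,\quad G=\frac{\beta_rM}{\sin\theta},\quad P=\frac{\beta_r^2M}{\sin^2\theta},\quad M(D-D_*)=0,\\
D_*=-\frac{\beta_r(\beta_i+\beta_r\cot\theta)}{\sin\theta}.
\end{gathered}\tag{7}
$$

So either $M=0$ and $D=\pm R$, or $\beta_r\ne0$ and $D=D_*$. Hence **every equilibrium is real and is determined by its value of $D$.**

*Remark.* The similarity reduction of [1] with $\omega=0$ reads $\xi=\sqrt{2z}\,e^{-t/\tau}$, $\mathcal E=\xi u(\xi)/(2z)$, $(I_{\rm m},I_{\rm d})=e^{-2t/\tau}(m,d)(\xi)$. It gives (5) with $\beta=0$ and $c=1/\tau$, so the classification below covers it as well.

## 3. Poles and real lines

### 3.1 The two Laurent series

Let $\alpha_1,\alpha_2$ be the roots of

$$
\alpha^2-s\alpha-2=0. \tag{8}
$$

They are real and of opposite signs; $\alpha/2$ is the exponent $b$ of [1]. The leading order and the Fuchs indices below agree with [1,2]. We also need to know that no other behaviour occurs.

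**Lemma 1.** *Let $U$ be an unbounded solution of (6) given by Puiseux series in $\chi=\zeta-\zeta_0$. Then, for a root $\alpha$ of (8),*

$$
\begin{gathered}
D\sim \frac{D_0}{\chi^{2}},\quad M\sim \frac{M_0}{\chi^{2}},\quad H\sim\frac{D_0}{2\chi^{3}},\quad G\sim\frac{\alpha D_0}{4\chi^{3}},\\
D_0=-\frac{3\alpha}{\sin\theta},\qquad M_0=-1-\frac{\alpha^2}4 .
\end{gathered}\tag{9}
$$

*For each root there is at most one Laurent series, and its coefficients are real. If $\sqrt{1-12\alpha^2}\notin\mathbb Q$, the Puiseux series is this Laurent series.*

*Proof.* Let $\mu,\nu$ be the pole orders of $M,D$, and let $q$ be the larger of those of $H,G$. If $\mu,\nu\le0$, then (6c,d) is a linear system with bounded forcing and $U$ is bounded. So $\max(\mu,\nu)>0$.

Equations (6a,b) give $q=\max(\mu,\nu)+1$, and (6c,d) give $q+1=\max(2\nu,\mu+\nu)$. Hence $\nu=2$. If $\mu>2$, the two sides of (6e) have the different orders $2\mu+2$ and $\mu+4$. So $\mu\le2$ and $q=3$.

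The leading coefficients satisfy

$$
H_0=\tfrac12D_0,\quad G_0=-\tfrac1{12}D_0^2\sin\theta,\quad M_0=\tfrac14D_0\cos\theta-\tfrac32=-\tfrac12D_0\cos\theta-\tfrac1{12}D_0^2\sin^2\theta .
$$

Writing $D_0=-3\alpha/\sin\theta$ gives (8) and (9).

The coefficients of relative order $\chi^j$, $j>0$, obey

$$
\begin{aligned}
(j-2)D_j+4H_j&=\cdots,\\
(j-2)M_j-2H_j\cos\theta+2G_j\sin\theta&=\cdots,\\
(j-3)H_j+(\tfrac12D_0\cos\theta-M_0)D_j-D_0M_j&=\cdots,\\
(j-3)G_j+\tfrac32\alpha D_j&=\cdots,
\end{aligned}\tag{10}
$$

where the dots involve earlier coefficients only. The determinant is

$$(j+1)(j-6)\big[(j-2)(j-3)+3\alpha^2\big],$$

and its only positive integer root is $6$. At $j=6$ the kernel is spanned by $(1,\ \frac14\alpha\sin\theta-\frac12\cos\theta,\ -1,\ -\frac12\alpha)$. On this vector the linearization of $H^2+G^2-MP$ equals $\frac74D_0M_0\ne0$, so (6e) fixes the sixth coefficient.

The Laurent series is thus unique. It is real because its conjugate is also a solution. Finally, the smallest noninteger $j$ in a Puiseux series must be a root $\frac12(5\pm\sqrt{1-12\alpha^2})$ of the determinant. ∎

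We call $\alpha$ the *type* of the pole. The sign of $D_0$ distinguishes the two types.

### 3.2 A sign rule and a sum rule

Let $U$ be a nonconstant meromorphic solution. Call a horizontal line of the $\zeta$ plane *real* if $U$ is real on it.

**Lemma 2.** *Let $r=\pm R$.*

*(a) Two poles of the same type differ by a period. The horizontal line through a pole is real. If two real lines are at distance $\delta$, then $2i\delta$ is a period.*

*(b) On a real line the zeros of $r+D$ are double. Hence $r+D$ keeps its sign there, and all poles on that line have the same type.*

*(c) The function $b=-2(H+iG)/(r+D)$ has only simple poles. Its residue is $-1-i\alpha/2$ at a pole of $U$ of type $\alpha$, and $1$ at its other poles.*

*Proof.* Part (a) follows from Lemma 1 and Schwarz reflection.

At a zero of $r+D$ we have $P=0$, so $H^2+G^2=0$. There are two cases.

- If $H\neq0$, the zero is simple and $H+iG$ equals $0$ or $2H$. Then $b$ is regular or has residue $1$. This case cannot occur on a real line.
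- If $H=G=0$, then $M\ne0$, since otherwise $U$ would be constant. So $H'=DM\ne0$ and $G'=0$. The zero is double and $b$ has residue $1$.

The poles of $D$ are double, so (b) follows. The residue of $b$ at a pole of $U$ is read from (9). ∎

Suppose that $U$ is elliptic, or that it is rational in $X=e^{k\zeta}$ and tends to the same equilibrium at $X=0$ and $X=\infty$. In the second case choose $r$ with $r+D\ne0$ at that equilibrium. The residues of $b$ over a period cell then add up to zero, and the imaginary part of this relation is the sum rule

$$
\sum_{\text{poles in a cell}}\alpha=0. \tag{11}
$$

## 4. Three explicit solutions

**The front.** Let $y'=y(k-y)$ with $k$ real. Thus $y=kX/(1+X)$ with $X=e^{k\zeta}$, or $y=1/\zeta$ if $k=0$. Take a root $\alpha$ of (8) and $r=\pm R$, and put

$$
D=r+D_0y^2,\qquad M=M_0y^2. \tag{12}
$$

Equations (6a,b) give

$$
H=\tfrac12D_0y^2(y-k),\qquad G=\tfrac14\alpha D_0y^2(y-k+g),\qquad g=\frac{(4+\alpha^2)\beta_r}{3\alpha^2}.
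$$

Then (6e) reads

$$
(y-k)^2+\tfrac14\alpha^2(y-k+g)^2=(1+\tfrac14\alpha^2)(y^2+2r/D_0).
$$

This holds exactly when $\beta_r=3k$ and $r=2D_0k^2/\alpha^2$, so in particular $k\neq0$. The two remaining equations reduce to $\beta_i=4k/\alpha$ (see the Appendix). Hence (12) is a solution if and only if

$$
\beta=\Big(3+\frac{4i}{\alpha}\Big)k,\qquad r=-\frac{6k^2}{\alpha\sin\theta},\qquad k\neq0. \tag{13}
$$

**The elliptic wave.** Let $s=0$ and $\beta$ be real, that is, $\gamma$ real and $\omega=0$. For every $R>0$, a solution is

$$
\begin{gathered}
D=3\sqrt2\,\big(\tfrac12\beta y-y'\big),\qquad M=-\tfrac32y^2-\tfrac3{16}\beta^2,\\
y'^2=y^4+\tfrac14\beta^2y^2+h,\qquad h=\tfrac1{12}R^2+\tfrac1{16}\beta^4 .
\end{gathered}\tag{14}
$$

Explicitly, $y=\lambda\,\mathrm{sn}(2\lambda\zeta)/(1+\mathrm{cn}(2\lambda\zeta))$, with $\lambda=h^{1/4}$ and squared modulus $\frac12-\beta^2/(16\lambda^2)$. Since $y$ has poles of residues $+1$ and $-1$, both types of poles occur. The verification is in the Appendix.

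**The entire wave.** Again for $s=0$ and real $\beta$, a solution is

$$
D=H=0,\qquad M=v^2,\qquad G=\tfrac12Rv,\qquad v'=\beta v-\tfrac12R. \tag{15}
$$

Here $I_{\rm d}=0$, the waves exchange no energy, and a nonconstant $v$ is unbounded.

## 5. Determination of all meromorphic solutions

**Theorem 1.** *Let $0<\theta<\pi$, $\beta\in\mathbb C$ and $R>0$. Up to a complex translation of $\zeta$, every nonconstant meromorphic solution of (6) is the front (12)–(13), the elliptic wave (14) or the entire wave (15).*

The proof occupies this section.

If $M\equiv0$, then (6b,e) give $H=G=0$ and $U$ is constant. If $D\equiv0$, then $H=0$ and (6c) reads $\beta_iG=-\frac14R^2\cos\theta$. Either $\beta_i\ne0$ and $U$ is constant, or $\beta_i=\cos\theta=0$ and (6d,e) give (15). From now on $M\not\equiv0$ and $D\not\equiv0$.

### 5.1 Growth

By (6a,b), the functions $H,G,H',G'$ are linear combinations of $M,M',M'',D',D''$ with constant coefficients. By (6d,c), so are $P$ and $DM$. Put

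$$\Lambda=1+|M'/M|+|M''/M|+|D'/D|+|D''/D|.$$

Then $|D|^2+|DM|\le C\Lambda\max(1,|D|,|M|)$ for a constant $C$, and so

$$
|D|\le C'\Lambda. \tag{16}
$$

No such bound holds for $M$, as (15) shows. Instead we eliminate $G$ between (6c) and (6e):

$$
(H'-\beta_rH-P\cos\theta-DM)^2=\beta_i^2(MP-H^2). \tag{17}
$$

This is a quadratic equation for $M$. Its leading coefficient is $D^2$, and all its coefficients are differential polynomials in $D$.

We use the standard Nevanlinna functions $m,N,T$ [10], and write $T(\rho)=T(\rho,M)+T(\rho,D)$. Let $S(\rho)$ denote any quantity that is $O(\log\rho+\log^+T(\rho))$ outside a set of finite measure. The lemma on the logarithmic derivative, $m(\rho,f^{(j)}/f)=S(\rho)$ for $f=M,D$, and (16) give $m(\rho,D)=S(\rho)$. Equation (17) gives $T(\rho,M)=O(T(\rho,D))+S(\rho)$. Hence, outside a set of finite measure,

$$
T(\rho)=O\big(N(\rho,D)+\log\rho\big).
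$$

By Lemma 2(a) there are at most two poles modulo the periods of $U$. This leaves three possibilities.

- $U$ is elliptic.
- The period group is $(2\pi i/k)\mathbb Z$. Then $T(\rho)=O(\rho)$. After multiplication by a polynomial in $X=e^{k\zeta}$, each component is entire, periodic and of exponential type. So $U$ is rational in $X$.
- $U$ has no period. Then $T(\rho)=O(\log\rho)$ and $U$ is rational.

In the last two cases, call the points $X=0,\infty$, or the point $\zeta=\infty$, the *ends*. At an end $\Lambda$ is bounded, so $D$ has a finite limit and $H,H'\to0$. If $M$ is bounded there, $U$ tends to an equilibrium. Otherwise (6e) gives $G=O(|M|^{1/2})$, and then (6c) and (6b) give

$$
D\to0,\qquad M'/M\to2\beta_r. \tag{18}
$$

If $U$ had no pole, $D$ would be constant, and so would $M$ by (17). So $U$ has a pole, and therefore a real line. The period group is then invariant under conjugation, so $k$ is real or purely imaginary.

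### 5.2 Elliptic solutions

By (11) both types occur, once each in a cell, and $s=\alpha_1+\alpha_2=0$. Thus $\theta=\pi/2$ and $\alpha^2=2$. The equations (10) at $j=1$ are then

$$
\begin{gathered}
H_1=\tfrac14D_1,\qquad M_1=2G_1+3\beta_r,\qquad G_1=\tfrac34(\alpha D_1+\beta_r-\alpha\beta_i),\\
2H_1=\tfrac32(D_1+\alpha\beta_r+\beta_i)+3\alpha M_1 .
\end{gathered}
$$

They give the residue $D_1=-\frac32\alpha\beta_r+\frac34\beta_i$. The two residues of $D$ must cancel, so $\beta_i=0$. The solution (14) with the same $\beta$ and $R$ has poles of both types. By Lemma 1, $U$ is a translate of it.

### 5.3 Solutions with a real period

Let $k$ be purely imaginary. There is no imaginary period, so by Lemma 2 all poles lie on one real line and have the same type. There is thus one pole per period.

The behaviour (18) is impossible, because $M'/M$ would tend to a nonzero integer multiple of $k$, which is not real. So both ends are equilibria. Reflection in the real line exchanges the ends, and equilibria are real, so the two equilibria coincide. This contradicts (11).

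### 5.4 Solutions with an imaginary period, and rational solutions

*There is only one pole in a cell.* Let $k$ be real, and place a pole at $X=-1$. By Lemma 2(a), all poles lie on the two real lines $X>0$ and $X<0$. At $X=0$ at least one of the functions $D\pm R$ is finite and nonzero. By Lemma 2(b) it has the same sign on both lines. So all poles have the same type, and $X=-1$ is the only one.

If $U$ is rational, all poles lie on a single real line, and again there is only one. We place it at $\zeta=0$ and set $k=0$.

In both cases $D$ is a real quadratic polynomial, with leading coefficient $D_0$, in the variable $y$ of (12). The ends are $y=0$ and $y=k$.

*The sign of $D$.* Choose $r=\pm R$ with the sign of $D_0$. By Lemma 2(b), a simple real zero of $D-r$ must be an end.

Suppose $D-r$ changes sign. It then has two simple zeros, so $k\ne0$ and $D=r$ at both ends. This rules out (18), so both ends are the equilibrium with $D=r$, which contradicts (11).

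Hence $D/r\ge1$ for all real $y$. By (18) every end is an equilibrium, and $M$ is also a quadratic polynomial in $y$. Since $P\le0$, (6e) gives $M\le0$ for real $y$.

*An end with $D=r$.* Changing $k$ into $-k$ if necessary, take this end to be $y=0$. The quadratics $D-r$ and $M$ vanish there without changing sign. So $U$ has the form (12), and Section 4 shows that it is the front.

*No end with $D=r$.* Every end is then the equilibrium $U_*$ with $D=D_*$ and $M=M_*\ne0$. For $k\neq0$ this contradicts (11).

For $k=0$, the leading coefficient $\delta U\neq0$ of $U-U_*$ in powers of $1/\zeta$ lies in the kernel of the Jacobian of (6a–d) at $U_*$. The linearized equations (6a,b,d) give

$$\delta H=0,\qquad \delta G=\beta_r\,\delta M/\sin\theta,\qquad \delta P=\beta_r^2\,\delta M/\sin^2\theta.$$

Then (6c) gives $M_*\,\delta D=0$. So $\delta P=0$, and $\delta M=0$ because $\beta_r\ne0$. Hence $\delta U=0$, a contradiction. Theorem 1 is proved. ∎

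## 6. The physical solutions

Table 1 summarizes Theorem 1 and the results of this section.

**Table 1.** Meromorphic travelling waves other than plane waves, for $\Re\gamma\ne0$, $c\neq0$, $K>0$.

| Solution | Response | Constraints | Transmission | Reflection |
|---|---|---|---|---|
| front (12) | any | $1/\tau\ne0$; $c,\omega$ selected | unphysical | bounded |
| elliptic (14) | real | $\omega=0$ | unphysical | has real poles |
| entire (15) | real | $\omega=0$ | unbounded | unphysical |

### 6.1 Transmission geometry

**Theorem 2.** *Consider a travelling wave (3) with $\eta=+1$ which is not a plane wave. Assume one of the following:*

*(i) it is meromorphic;*

*(ii) $Q(d,d')=0$ for a nonzero polynomial $Q$, and $\sqrt{1-12\alpha_j^2}\notin\mathbb Q$ for $j=1,2$.*

*Then $\gamma$ is real, $\omega=0$, and the wave is the unbounded solution (15). In particular it is not a pulse, a front, a source or a periodic wave.*

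The arithmetic condition in (ii) fails only for countably many phases of $\gamma$. It always holds if $|\Im\gamma/\Re\gamma|<23/(6\sqrt3)$, since both $\alpha_j^2$ then exceed $1/12$.

*Proof.* (i) On the real axis $D$ is real and $M\geq0$. For any translate of (12) or (14), $M\ge0$ forces $y$, and hence $y'$, to be purely imaginary there. For (12), $y^2=ky-y'$ is then both real and imaginary, so $y\equiv0$. For (14), $D$ is both real and imaginary, so $D\equiv0$. Both are absurd, and only (15) remains.

(ii) If $D$ is constant, then (17) and the case $D\equiv0$ of Section 5 give the claim. Otherwise $H$ and $H'$ are algebraic over $\mathbb C(D)$, and so are $M$ and $G$ by (17) and (6e). Thus $\mathbb C(D,M,H,G)$ is the function field of a compact Riemann surface $\Gamma$, on which $d/d\zeta$ is a meromorphic vector field.

Suppose this vector field has a pole. In a suitable local coordinate $w$ we then have $\zeta-\zeta_0=w^n$ with $n\ge2$, and $U$ gives a Puiseux solution of (6). This solution is singlevalued in $\zeta$, by Cauchy's theorem if it is bounded and by Lemma 1 if it is not. So $D,M,H,G$ are functions of $w^n$, although they generate the function field. This is a contradiction.

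The vector field is therefore holomorphic, and its flow on the compact surface $\Gamma$ is complete. So $U$ is meromorphic on $\mathbb C$, and (i) applies. ∎

By (7), for given $c,\omega,K$ there is at most one plane wave with a nonzero grating. So no moving wave joins two distinct such plane waves, whether in closed form or not. Bounded waves nevertheless exist.

**Proposition.** *If $\eta=+1$ and $1/\tau\ne0$, then for all $c\neq0$, $\omega$ and $K>0$ there is a bounded travelling wave which is not a plane wave.*

*Proof.* The change $(\zeta,p)\to(-\zeta,-p)$ reverses $\beta$, so we may assume $\beta_r<0$. Since $|p|\le R/2$, every solution of (5) is bounded as $\zeta\to+\infty$.

The equilibria $u=p=0$, $D=\pm R$ have the eigenvalues $\beta/2+\sqrt{\beta^2/4\pm\varepsilon R}$. The function $f(Z)=(\Re\sqrt Z)^2=\frac12(|Z|+\Re Z)$ is convex. Its positive level sets are parabolas, which contain no segment. Hence one of the two values $f(\beta^2/4\pm\varepsilon R)$ exceeds $f(\beta^2/4)=\beta_r^2/4$.

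One equilibrium therefore has an eigenvalue with positive real part. A nonconstant orbit in its unstable manifold is the required wave. ∎

### 6.2 Reflection geometry

**Theorem 3.** *Let $\eta=-1$ and $I_{\rm d}>0$, and consider the meromorphic travelling waves that are finite for all real $\zeta$ and are not plane waves. If $1/\tau=0$ there is none. If $1/\tau\ne0$ there are exactly two for each $K>0$, up to a translation and a constant phase. They are given, for the two roots $\alpha$ of (8), by*

$$
\begin{gathered}
\mathcal E=|k|\sqrt{1+\tfrac14\alpha^2}\;X^{1+2i/\alpha}(1+X)^{-1+i\alpha}e^{-i\omega t},\qquad X=e^{k(z-ct)},\\
I_{\rm m}=\frac{1-i\alpha}{3\gamma\tau}\Big(\frac X{1+X}+\frac{2i}\alpha\Big)\mathcal E,\qquad
I_{\rm d}=\sqrt K\Big(1+\frac{\alpha^2}2\frac{X^2}{(1+X)^2}\Big),\\
k=-\tfrac12\alpha\tau\sqrt K\,\Re\gamma,\qquad c=\frac1{3k\tau},\qquad\omega=-\frac4{3\alpha\tau}.
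\end{gathered}\tag{19}
$$

*Proof.* The solution (15) has $P>0$, whereas here $P=-|p|^2$.

The solution (14) has at most two real lines modulo imaginary periods, by Lemma 2(a). Its two types of poles lie on different ones, by Lemma 2(b). So every real line contains a pole.

For the front, the only real line without a pole is $X>0$, where $M<0$ as required. Equations (13) and (4), with $r=\gamma_0\sqrt K/c$, give $k,c,\omega$. Finally,

$$\frac pu=\frac{\varepsilon(H+iG)}M=(-1+i\alpha)\Big(y+\frac{2ik}\alpha\Big),$$

and integrating $u'/u=\beta+p/u$ gives (19). ∎

The wave (19) joins the zero grating to a plane wave. It is the counterpart of the Nozaki–Bekki front of CGL3 [9], and it exists for every $\gamma$ with $\Re\gamma\neq0$.

## 7. Arbitrary time dependence

The sign rule and the sum rule involve only the $z$ equations and the leading order at the poles. They therefore apply beyond travelling waves.

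Let $\eta=+1$, and fix a time $t$ with $K(t)>0$. We make three assumptions.

- The products $\mathcal E\bar{\mathcal E}$, $I_{\rm d}$, $\bar{\mathcal E}I_{\rm m}$, $\mathcal E\bar I_{\rm m}$ extend meromorphically in $z$ and have at least one pole.
- The fields themselves continue analytically away from these poles.
- Each pole has the noncharacteristic behaviour found in [1]. That is, $I_{\rm d}$ has a double pole, $\mathcal E\bar{\mathcal E}\sim M_0\chi^{-2}$ and $\partial_zI_{\rm m}/I_{\rm m}\sim(-2+i\alpha)/\chi$, with $\chi=z-z_0$ and $\alpha$ a root of (8).

Let $n_j$ be the number of poles of type $\alpha_j$ in a period cell.

**Theorem 4.** *Under these assumptions, $n_1\alpha_1+n_2\alpha_2=0$ in each of the following cases:*

*(i) the products are elliptic in $z$;*

*(ii) they are rational in $X=e^{kz}$ with $k$ real, $\mathcal E$ is bounded for real $z$, and $I_{\rm d}$ tends to the same value $\pm\sqrt K$ as $z\to+\infty$ and $z\to-\infty$ (a pulse);*

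*(iii) they are rational in $X=e^{kz}$ with $k$ real, $\mathcal E$ is bounded for real $z$, and $n_1+n_2$ is odd.*

*Hence none of these solutions exists if $\alpha_1^2$ is irrational, and none with a single pole per period exists for any $\gamma$ with $\Re\gamma\ne0$.*

The last statement excludes bounded products that are polynomials in $\tanh(k(t)z+\varphi(t))$ with a noncharacteristic pole, whatever the time dependence of $k$, $\varphi$ and the coefficients.

*Proof.* For $r=\pm\sqrt K$ put $V=2I_{\rm m}/(r+I_{\rm d})$ and $b=-i\bar{\mathcal E}V$. By (2), $\partial_zV=-i\mathcal E+i\bar{\mathcal E}V^2$. So locally $V=A/B$, where $\partial_zA=-i\mathcal EB$ and $\partial_zB=-i\bar{\mathcal E}A$, and $b=\partial_zB/B$. The residues of $b$ at regular points of the fields are therefore integers.

At a pole, $\partial_zI_{\rm m}=-i\mathcal EI_{\rm d}$ gives $i\bar{\mathcal E}I_{\rm m}\sim(2+i\alpha)I_{\rm d}/(4\chi)$. So $b$ has residue $-1-i\alpha/2$ there.

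The residue theorem now settles (i). It also settles (ii), because $b\to0$ at both ends when $r$ is the limit of $I_{\rm d}$.

In case (iii) there is no pole on $X>0$, and the nonreal poles come in conjugate pairs. So some pole lies on $X<0$. For real $X$ we have $\partial_zI_{\rm d}/(r+I_{\rm d})=b+\bar b$. The zeros of $r+I_{\rm d}$ on $X<0$ therefore have even order, and both functions $I_{\rm d}\pm\sqrt K$ keep their sign on this half-line.

Because of the pole, $I_{\rm d}/r\ge1$ on $X<0$ for one choice of $r$. On $X>0$ we have $|I_{\rm d}|\le\sqrt K$. By continuity $I_{\rm d}=r$ at $X=0$ and $X=\infty$, which is case (ii).

Finally, $\alpha_1\alpha_2=-2$, so the relation forces $n_1n_2\neq0$ and $\alpha_1^2=2n_2/n_1$. ∎

## 8. Conclusion

For $\Re\gamma\ne0$ and $K>0$, the travelling waves with meromorphic intensities are now all known. The local resemblance to CGL3 noted in [1,2] produces no bounded moving wave of this kind in the transmission geometry, other than plane waves. It does produce an exact front in the reflection geometry, and an elliptic wave when the response is purely local.

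We have not treated the reduced system with $K\le0$, the similarity reduction of [1] with $\omega\neq0$, or multivalued waves at the exceptional phases of Theorem 2(ii). Theorem 4 is only a necessary condition, and a full classification of the solutions that are not travelling waves remains open.

## Appendix. Verification of the explicit solutions

**The front.** Rescale $\zeta$ so that $k=1$. With $\beta_r=3$ and $r=2D_0/\alpha^2$,

$$
H=\tfrac12D_0(y^3-y^2),\quad G=\tfrac14\alpha D_0\Big(y^3+\frac{4y^2}{\alpha^2}\Big),\quad P=-\tfrac14D_0^2\Big(y^4+\frac{4y^2}{\alpha^2}\Big).
$$

Using $y'=y-y^2$ and $D_0\sin\theta=-3\alpha$, one finds

$$G'-3G+P\sin\theta=\frac{2D_0}{\alpha}(y^2-y^3)=-\frac4\alpha H.$$

So (6d) is equivalent to $\beta_i=4/\alpha$. Since $D_0\cos\theta=2-\alpha^2$, both sides of (6c) then equal $D_0(-y^2+\frac52y^3-\frac32y^4)$.

**The elliptic wave.** For $\theta=\pi/2$ and real $\beta$, equations (6a,b) define $H=-D'/4$ and $G=\beta M-M'/2$. Equations (6c,d) become

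$$
D''-\beta D'+4MD=0,\qquad M''-3\beta M'+2\beta^2M=\tfrac12(R^2-D^2).
$$

From (14) and $y''=2y^3+\frac14\beta^2y$ we obtain

$$
\begin{aligned}
D''-\beta D'&=(6y^2+\tfrac34\beta^2)D,\\
M''-3\beta M'+2\beta^2M&=-9y^4-\tfrac92\beta^2y^2+9\beta yy'-3h-\tfrac38\beta^4,\\
\tfrac12D^2&=9y^4+\tfrac92\beta^2y^2-9\beta yy'+9h .
\end{aligned}
$$

Both equations hold, because $R^2=12h-\frac34\beta^4$.

It remains to check (6e). By (6a–d), the function $W=H^2+G^2-MP$ satisfies $W'=2\beta W$. Since $W$ is elliptic, it vanishes for $\beta\ne0$, and it vanishes for $\beta=0$ by continuity.
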